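\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{microtype}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZFC}{\ensuremath{\mathsf{ZFC}}}
\newcommand{\CH}{\ensuremath{\mathsf{CH}}}
\newcommand{\MC}{\ensuremath{\mathsf{MC}}}
\newcommand{\CAP}{\ensuremath{\mathsf{Cap}}}
\newcommand{\UB}{\ensuremath{\mathsf{UB}}}
\newcommand{\ST}{\ensuremath{\mathsf{ST}}}
\newcommand{\WFE}{\mathrm{WFE}}
\newcommand{\HC}{H_{\omega_1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ER}{\exists^{\RR}}
\newcommand{\pr}{\mathrm{p}}
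\DeclareMathOperator{\Cod}{Cod}
\DeclareMathOperator{\Coll}{Coll}
\DeclareMathOperator{\Th}{Th}

\begin{document}

\title[Model companionship and generic absoluteness]{Forcing invariant model companionship is equivalent to generic absoluteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Venturi and Viale proved from class many Woodin cardinals that the theory of $\HC$ is the model companion of the theory of $V$, when the signature has predicates for the $\Delta_0$-formulae and for the universally Baire sets. We find the exact hypothesis for their theorem. We prove in $\ZFC$ that the model companion exists in all generic extensions if and only if the theory of $\HC$ with universally Baire predicates is two-step generically absolute, if and only if the universally Baire sets have the perfect set property in all generic extensions. These conditions imply that there is an inner model with a Woodin cardinal.

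For a single universe no large cardinals are needed. The model companion exists exactly when the projections of universally Baire sets are closed under complements. This is true in $L$, is independent of $\ZFC$, and can be forced over any model of $\ZFC$ without adding reals.
\end{abstract}

\maketitle

\section*{Introduction}

This paper determines what it takes for second order arithmetic to be the model companion of set theory, and shows that the persistence of this property under forcing is equivalent to generic absoluteness.

Let $\tau_{\UB}$ be the signature with a predicate for each $\Delta_0$-formula and for each universally Baire set. Venturi and Viale \cite[Thm.~5.2, Cor.~5.7]{VV} showed that, given class many Woodin cardinals, the $\tau_{\UB}$-theory of $\HC$ is the model companion of the $\tau_{\UB}$-theory of $V$. Under large cardinal assumptions they also identified its $\Pi_2$-sentences with the forcible ones. Since their hypothesis survives set forcing, their conclusion holds in every generic extension. Large cardinals enter the proof through two results of Martin, Steel and Woodin: the universally Baire sets are closed under projections, and forcing cannot change the $\tau_{\UB}$-theory of $\HC$. Thus in \cite{VV}, as in Viale's later work \cite{VTame,VSpec,VAMC}, model companionship and generic absoluteness for this signature are two consequences of a common assumption.

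Our main result (Thm.~\ref{thm:main}) is that each of them implies the other. We prove in $\ZFC$ that if one of the following statements holds in every generic extension of $V$, then so do all of them:
\begin{itemize}
\item the $\tau_{\UB}$-theory of the universe has a model companion;
\item it has the $\tau_{\UB}$-theory of $\HC$ as its model companion;
\item the universally Baire sets are closed under projections;
\item no further forcing changes the $\tau_{\UB}$-theory of $\HC$;
\item every uncountable universally Baire set has a perfect subset.
\end{itemize}
We also prove that in this case there is an inner model with a Woodin cardinal (Thm.~\ref{thm:woodin}). So the forcing invariant form of the theorem of Venturi and Viale needs Woodin cardinals.

The situation is different if one asks for their conclusion in just one universe. We give a necessary and sufficient condition for it (Thm.~\ref{thm:criterion}), and observe that the part concerning $\Pi_2$-sentences is a theorem of $\ZFC$ (Thm.~\ref{thm:pi2}). The condition holds in $L$, although there the universally Baire sets are not closed under projections, and it fails once $\aleph_2$ Cohen reals are added to $L$ (Cor.~\ref{cor:L}). Moreover \emph{every} model of $\ZFC$ has a generic extension with the same $\HC$ in which the condition holds (Cor.~\ref{cor:forcible}).

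Our results and methods relate to earlier work as follows.
\begin{itemize}
\item The prototype of our main theorem is the result of Feng, Magidor and Woodin \cite[Thm.~3.4]{FMW} that two-step $\mathbf{\Sigma}^1_3$-absoluteness, the universal Baireness of $\mathbf{\Sigma}^1_2$-sets, and the existence of sharps for all sets are equivalent. Wilson \cite{Wil} derives tree representations from generic absoluteness at a much higher level, below a measurable limit of Woodin cardinals and modulo small forcing. Our equivalence covers arbitrary universally Baire sets, and its proof uses neither large cardinals nor a covering lemma. Without universally Baire predicates, two-step projective absoluteness is only as strong as infinitely many strong cardinals, by work of Woodin and Hauser \cite{Hau}.
\item The work closest to our proof is that of Schindler and Wilson \cite{SW}. They show that the perfect set property for universally Baire sets, in $V$ alone, is equiconsistent with a large cardinal compatible with $V=L$. In doing so they get an uncountable thin universally Baire set from a function on $\omega_1$ which dominates the order types of countable elementary submodels. Thm.~\ref{thm:thin} extends this idea. In place of large ordinals we use arbitrary objects which are not generic over such submodels, and we arrange these objects in an $\omega_1$-sequence by forcing.
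\end{itemize}

The material is arranged in five sections:
\begin{itemize}
\item \S\ref{sec:background} fixes notation and collects standard facts.
\item \S\ref{sec:when} characterizes the universes whose theory has a model companion.
\item \S\ref{sec:thin} shows that, given an uncountable thin universally Baire set, forcing can both create and destroy the model companion.
\item \S\ref{sec:hulls} contains the main argument: generic absoluteness holds unless such a set can be added without adding reals.
\item \S\ref{sec:main} proves the main theorem and the lower bound on its consistency strength.
\end{itemize}

\section{Model theoretic and set theoretic background}\label{sec:background}

We work in $\ZFC$. Generic extensions are by set forcing, and $V$ counts as one of its own generic extensions. $\ZFC^-$ is $\ZFC$ without the power set axiom, formulated with collection and the well-ordering principle. Reals are elements of $2^\omega$.

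\begin{definition}
For a theory $T$, let $T_\forall$ and $T_\exists$ be the sets of its universal and of its existential consequences. $T$ is \emph{model complete} if all embeddings between its models are elementary. $T^*$ is a \emph{model companion} of $T$ if it is model complete and $T^*_\forall=T_\forall$.
\end{definition}

We use the following facts from \cite[\S\S3.1--3.2]{TZ}. A structure embeds in a model of $T$ if and only if it satisfies $T_\forall$. A theory is model complete if and only if, modulo the theory, each universal formula is equivalent to an existential one (Robinson's test). A model complete theory is axiomatized by $\Pi_2$-sentences. A model companion is unique if it exists.

For a tree $U$ on $2^k\times\Lambda$, with $\Lambda$ any set, $\pr[U]\subseteq(2^\omega)^k$ is the projection of its set of branches. The statements $x\in\pr[U]$ and $\pr[U]\cap\pr[U']=\emptyset$ are absolute between transitive models of $\ZFC^-$, because well-foundedness is. The disjoint sum of a set of trees projects, in every model, to the union of their projections. For $A\subseteq(2^\omega)^{k+1}$ with $k\geq1$, the \emph{projection} of $A$ is $\ER A=\{x:\exists y\,(x,y)\in A\}$.

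\begin{definition}[Feng, Magidor, Woodin \cite{FMW}]
Let $P$ be a poset. A \emph{$P$-representation} of $A\subseteq(2^\omega)^k$ is a pair of trees $(U,U')$ such that $A=\pr[U]$ and $P$ forces that $\pr[U']$ is the complement of $\pr[U]$. The set $A$ is \emph{universally Baire} if it has a $P$-representation for every $P$. In this case, for $G\subseteq P$ generic, we let $A^G=\pr[U]^{V[G]}$. We write $\UB$ for the family of universally Baire sets.
\end{definition}

This agrees with the topological definition used in \cite{VV}. For this and for the next fact see \cite[\S2]{FMW} and \cite[\S3.3]{Lar}.

\begin{fact}\label{fact:UB}
Let $A\in\UB$, and let $V[G]\subseteq V[G][G']$ be generic extensions.
\begin{enumerate}
\item If $U\in V$ is a tree with $\pr[U]\subseteq A$, then $\pr[U]\subseteq A^G$ in $V[G]$. Hence $A^G$ does not depend on the representation, and $A^G\cap V=A$.
\item $A^G$ is universally Baire in $V[G]$, and $(A^G)^{G'}=A^{G*G'}$.
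\item $\UB$ contains the analytic and coanalytic sets, and these extend to $V[G]$ by their definitions. $\UB$ is closed under complements, countable unions and Borel preimages, and $A\mapsto A^G$ commutes with these operations.
\item $A$ has the Baire property.
\end{enumerate}
\end{fact}

\begin{notation}
As in \cite{VV}, $\tau_{\ST}$ has a relation symbol for each $\Delta_0$-formula and constants for $\emptyset$ and $\omega$, and $\tau_{\UB}=\tau_{\ST}\cup\UB$. The complexity of a formula is measured over the quantifier free $\tau_{\UB}$-formulae.
\begin{itemize}
\item $\Th(V)$ and $\Th(\HC)$ are the $\tau_{\UB}$-theories of $V$ and of $\HC$.
\item $\HC^{V[G]}$ is a structure for the $\tau_{\UB}$ of $V$, with $A$ interpreted by $A^G$.
\item $\MC$ is the statement that $\Th(V)$ has a model companion. When evaluated in $V[G]$, it refers to all the universally Baire sets of $V[G]$.
\end{itemize}
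\end{notation}

By the form of Levy's absoluteness in \cite[Lemma~5.3]{VV}, $\HC\prec_1V$ for $\tau_{\UB}$. So $\Th(V)$ and $\Th(\HC)$ contain the same universal and existential sentences.\footnote{These are the only sentences of $\Th(V)$ that we use. In particular $\MC$ is a sentence of set theory, and no truth predicate for $V$ is involved.}

Through a recursive pairing function each real $r$ gives a binary relation $E_r$ on $\omega$. Let $\WFE$ be the coanalytic set of those $r$ for which $E_r$ is well-founded and extensional. For $r\in\WFE$ let $\pi_r$ be the Mostowski collapse of $(\omega,E_r)$, and call $r$ a \emph{code} for $\Cod(r)=\pi_r(0)$. Each element of $\HC$ has a code, and there is a continuous map sending each real to a code for it. The relation ``$r$ is a code for $a$'' is defined in $\HC$ by an existential $\tau_{\ST}$-formula. A transitive model of $\ZFC^-$ computes $\WFE$ and $\Cod$ correctly; in particular it contains $\Cod(r)$ whenever it contains the code $r$.

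For a formula $\phi(x_1,\dots,x_n)$, where we arrange $n\geq1$ by a dummy variable, let
\[
X_\phi=\{\vec r\in\WFE^n:\HC\models\phi(\Cod(r_1),\dots,\Cod(r_n))\}.
\]
Let $X_\phi^{V[G]}$ be the set defined in the same way in $V[G]$.

\begin{lemma}\label{lem:normal}
For each existential $\tau_{\UB}$-formula $\phi$ there is $B\in\UB$ such that $X_\phi^{V[G]}=\ER(B^G)$ in every generic extension $V[G]$. Consequently $\HC^V\prec_1\HC^{V[G]}$.
\end{lemma}

\begin{proof}
Write $\phi$ as $\exists x_{n+1}\dots x_m\,\theta(x_1,\dots,x_m)$ with $\theta$ quantifier free. As $\emptyset$ and $\omega$ are $\Delta_0$-definable, we may assume that $\theta$ has no constants. Put $(\vec r,s)$ in $B$ if $s$ encodes, in a fixed recursive way, a real $u$, numbers $i_1,\dots,i_m$ and maps $e_1,\dots,e_n:\omega\to\omega$ such that:
\begin{itemize}
\item $r_1,\dots,r_n,u\in\WFE$;
\item each $e_l$ is an isomorphism of $(\omega,E_{r_l})$ onto a downward closed subset of $(\omega,E_u)$, and $e_l(0)=i_l$;
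\item $\theta(\pi_u(i_1),\dots,\pi_u(i_m))$ holds.
\end{itemize}
The second clause gives $\pi_u(i_l)=\Cod(r_l)$ for $l\leq n$. Any finitely many elements of $\HC$ lie in a countably infinite transitive set, so $X_\phi=\ER B$.

For $u\in\WFE$, a $\Delta_0$-statement about the sets $\pi_u(i)$ is a first order statement about $(\omega,E_u)$, hence is Borel in $u$. This applies to ``$\pi_u(i)$ is a real'' and, for each $j$, to ``$\pi_u(i)(j)=1$''. So $B$ is obtained from Borel preimages of $\WFE$ and of the predicates in $\theta$ by countable Boolean operations. By Fact~\ref{fact:UB}(3), $B\in\UB$ and $B^G$ has the same definition in $V[G]$. This proves the first assertion. The second follows, since $\vec r\in\ER(B^G)$ says that a section of a tree for $B$ is ill-founded.
\end{proof}

\section{A model companion for $\Th(V)$: when does it exist?}\label{sec:when}

Since singletons are universally Baire, $\Th(\HC)$ is the only candidate for the model companion. The reason is the following lemma.

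\begin{lemma}\label{lem:pi2}
If a $\tau_{\UB}$-structure $\mathcal N$ satisfies the same existential sentences as $\HC$, then every $\Pi_2$-sentence true in $\mathcal N$ is true in $\HC$.
\end{lemma}

\begin{proof}
Suppose $\mathcal N\models\forall\vec x\,\phi(\vec x)$ with $\phi$ existential, and let $\vec a\in\HC$. Choose codes $\vec r$ for $\vec a$. Using the predicate $\{\vec r\}\in\UB$ we get an existential formula $\delta(\vec x)$ whose only solution in $\HC$ is $\vec a$. Then $\mathcal N$ satisfies $\exists\vec x\,\delta$, and hence $\exists\vec x\,(\delta\wedge\phi)$. The latter sentence is existential, so it holds in $\HC$. Thus $\HC\models\phi(\vec a)$.
\end{proof}

\begin{theorem}\label{thm:criterion}
The following are equivalent:
\begin{enumerate}
\item $\MC$.
\item $\Th(\HC)$ is the model companion of $\Th(V)$.
\item The family $\{\ER A:A\in\UB\}$ is closed under complements.
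\end{enumerate}
\end{theorem}

\begin{proof}
By Levy's absoluteness, (2) holds exactly when $\Th(\HC)$ is model complete. Clearly (2) implies (1).

(1)$\Rightarrow$(2). Let $T^*$ be the model companion. Since $T^*_\forall=\Th(\HC)_\forall$, the structure $\HC$ embeds in some $\mathcal N\models T^*$, and the two satisfy the same existential sentences. As $T^*$ is $\Pi_2$-axiomatized, Lemma~\ref{lem:pi2} gives $T^*\subseteq\Th(\HC)$. So $\Th(\HC)$ is model complete.

(2)$\Rightarrow$(3). The complement of $\ER A$ is defined in $\HC$ by a universal formula, hence by an existential formula $\phi$. It is then a continuous preimage of $X_\phi$. By Lemma~\ref{lem:normal} and Fact~\ref{fact:UB}(3) it is the projection of a universally Baire set.

(3)$\Rightarrow$(2). Let $\phi(\vec x)$ be existential. By Lemma~\ref{lem:normal} and (3), the complement of $X_\phi$ is $\ER C$ for some $C\in\UB$. In $\HC$ the formula $\neg\phi(\vec x)$ is then equivalent to
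\[
\exists\vec r\,\exists s\,\Bigl[C(\vec r,s)\wedge\bigwedge_i(r_i\text{ is a code for }x_i)\Bigr].
\]
This is existential, so Robinson's test applies.
\end{proof}

The identification of consistency with forcibility for $\Pi_2$-sentences needs no hypothesis at all.

\begin{theorem}\label{thm:pi2}
For a $\Pi_2$-sentence $\psi$ of $\tau_{\UB}$ the following are equivalent:
\begin{enumerate}
\item $\HC\models\psi$.
\item $\psi$ is consistent with $\Th(V)_\forall\cup\Th(V)_\exists$.\footnote{In \cite[Cor.~5.7]{VV} this item mentions only $\Th(V)_\forall$. The existential sentences have to be added, as is done in \cite{VAMC}: the sentence $\forall x\,(x=\emptyset\vee x=\omega)$ holds in a substructure of $V$.}
\item Some poset forces that $\psi$ holds in $\HC$.
\end{enumerate}
Under $\MC$ they are also equivalent to the membership of $\psi$ in the model companion of $\Th(V)$.
\end{theorem}

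\begin{proof}
(1) implies (2) by Levy's absoluteness, and it implies (3) by means of the trivial poset. (2) implies (1) by Lemma~\ref{lem:pi2}. (3) implies (1) because $\HC^V\prec_1\HC^{V[G]}$. The last assertion follows from Theorem~\ref{thm:criterion}.
\end{proof}

The criterion also shows that a mere set of Woodin cardinals does not yield $\MC$.

\begin{corollary}
If there are infinitely many Woodin cardinals and some set has no sharp, then $\MC$ fails.
\end{corollary}

\begin{proof}
By \cite[Thm.~3.4]{FMW} some $\mathbf{\Sigma}^1_2$-set $Y\subseteq2^\omega$ is not universally Baire. Let $\lambda$ be a limit of Woodin cardinals. By results of Martin, Steel and Woodin \cite[\S3.3]{Lar}, the sets having $P$-representations for all $P$ of size less than $\lambda$ are closed under projections and are determined. So for each universally Baire $A\subseteq 2^\omega$ the Wadge game for $A$ and $Y$ is determined. As $Y$ is not a continuous preimage of the complement of $A$, the set $A$ is a continuous preimage of $Y$. Hence the projections of universally Baire sets are exactly the $\mathbf{\Sigma}^1_2$-sets, and these are not closed under complements.
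\end{proof}

This applies to $L[X]$ whenever $X$ is a set of ordinals coding a $V_\gamma$ with $\gamma$ above infinitely many Woodin cardinals.

\section{Thin universally Baire sets and $\Th(\HC)$}\label{sec:thin}

A set of reals is \emph{thin} if it has no nonempty perfect subset.

\begin{fact}[{\cite[Lemma~4.1]{SW}}]\label{fact:thin}
For a universally Baire $Z\subseteq2^\omega$ the following are equivalent:
\begin{enumerate}
\item $Z$ is thin.
\item $Z^G=Z$ for every generic extension $V[G]$.
\item $Z$ has a universally Baire well-ordering.
\end{enumerate}
\end{fact}

Together with Fact~\ref{fact:UB}(2), this shows that a thin universally Baire set remains thin and universally Baire in all generic extensions.

\begin{theorem}\label{thm:switch}
Assume there is an uncountable thin universally Baire set.
\begin{enumerate}
\item If $\CH$ holds, so does $\MC$.
\item $\MC$ fails after adding $(2^{\aleph_0})^+$ Cohen reals.
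\end{enumerate}
\end{theorem}

We need two lemmas. The first is a variation on the proof of \cite[Lemma~4.1]{SW}. The second uses a closing off argument of the kind applied to universally measurable sets in \cite{LNS}.

\begin{lemma}\label{lem:small}
If there is an uncountable thin universally Baire set $Z$, then every $X\subseteq(2^\omega)^k$ of size at most $\aleph_1$ is the projection of a universally Baire set.
\end{lemma}

\begin{proof}
Let $B$ be the graph of an injection $e:X\to Z$, so that $X=\ER B$. Given $P$, let $(U,U')$ be a $P$-representation of $Z$. By Fact~\ref{fact:thin}, $P$ forces $\pr[U']=2^\omega\setminus\check Z$. In any extension by $P$, the set $B$ is the union of its singletons, and its complement is the union of $(2^\omega)^k\times\pr[U']$ and of the Borel sets
\[
\bigl((2^\omega)^k\setminus e^{-1}\{z\}\bigr)\times\{z\}\qquad(z\in Z).
\]
All these pieces are projections of trees defined in $V$. Taking two disjoint sums we get a $P$-representation of $B$.
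\end{proof}

\begin{lemma}\label{lem:cohen}
Let $\kappa=(2^{\aleph_0})^+$, and let $G$ add Cohen reals $\langle c_\xi:\xi<\kappa\rangle$ with finite conditions. In $V[G]$ the complement of $C=\{c_\xi:\xi<\omega_1\}$ is not the projection of a universally Baire set.
\end{lemma}

\begin{proof}
For $I\subseteq\kappa$ in $V$, let $G_I$ be the restriction of $G$ to the coordinates in $I$. Work in $V[G]$.

First, $C\cap O$ is nonmeager for each nonempty open $O$. Indeed any meager Borel set is coded in $V[G_J]$ for some countable $J\in V$. By density there is $\eta\in\omega_1\setminus J$ with $c_\eta\in O$, and $c_\eta$ is Cohen over $V[G_J]$.

Now suppose $2^\omega\setminus C=\ER B$ with $B$ universally Baire. For each Borel map $f:(2^\omega)^2\to(2^\omega)^2$ the set $f^{-1}[B]$ has the Baire property. Fix a map $w$ from reals to reals which sends each Borel code of such an $f$ to a real coding an open set $O$ and a meager $F_\sigma$-set $E$ with $f^{-1}[B]\mathbin{\triangle}O\subseteq E$.

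There is $I\in V$ with $\omega_1\subseteq I\subseteq\kappa$ and $|I|<\kappa$ such that the reals of $V[G_I]$ are closed under $w$. To see this, argue in $V$. Choose for each nice name $\dot r$ for a real a nice name for $\dot w(\dot r)$. Nice names have countable support, and only $2^{\aleph_0}$ of them have support inside a given set of size $2^{\aleph_0}$. So we obtain $I$ by closing off in $\omega_1$ steps.

Pick $\xi\in\kappa\setminus I$. Since $c_\xi\notin C$, there is $y$ with $(c_\xi,y)\in B$. Take a countably infinite $J\in V$, disjoint from $I\cup\{\xi\}$, with $y\in V[G_{I\cup\{\xi\}\cup J}]$. Identify $G_J$ with a real $d$. Then $(c_\xi,d)$ is Cohen over $V[G_I]$, and $y=f_0(c_\xi,d)$ for a Borel map $f_0$ coded in $V[G_I]$. Let $f(u,v)=(u,f_0(u,v))$. By the choice of $I$, there are $O$ and $E$ as above for this $f$ which are coded in $V[G_I]$.

The point $(c_\xi,d)$ lies in $f^{-1}[B]\setminus E$, hence in $O$. So $O$ contains a nonempty open box $O_1\times O_2$. By the Kuratowski--Ulam theorem, for comeager many $u\in O_1$ there is $v\in O_2$ with $(u,v)\notin E$. For such $u,v$ we have $f(u,v)\in B$, so $u\notin C$. Thus $C\cap O_1$ is meager, a contradiction.
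\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:switch}]
Under $\CH$, Lemma~\ref{lem:small} makes every subset of $(2^\omega)^k$ the projection of a universally Baire set. So $\MC$ holds by Theorem~\ref{thm:criterion}.

In the Cohen extension there is still an uncountable thin universally Baire set. Hence the set $C$ of Lemma~\ref{lem:cohen} is the projection of a universally Baire set, while its complement is not. So $\MC$ fails, again by Theorem~\ref{thm:criterion}.
\end{proof}

\begin{corollary}\label{cor:L}
$\MC$ holds in $L$, and fails in the extension of $L$ by $\aleph_2$ Cohen reals.
\end{corollary}

\begin{proof}
$L$ satisfies $\CH$ and has an uncountable thin coanalytic set \cite[Thm.~13.12]{Kan}.
\end{proof}

\section{Countable elementary submodels and generic absoluteness}\label{sec:hulls}

\begin{notation}
In the rest of the paper $\theta$ and $\chi$ are uncountable regular cardinals. A \emph{hull} of $H_\theta$ is a countable $N\prec H_\theta$. Hulls are always assumed to contain the parameters under discussion. We write $\bar N$ for the transitive collapse of $N$, and $a_N$ for the image of $a\in N$ under the collapse. The value of a name $\dot x$ under a filter $g$ is $\dot x[g]$.
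\end{notation}

We use three standard facts without further mention.
\begin{itemize}
\item If $P\in H_\theta$ and $G\subseteq P$ is generic, then $H_\theta^{V[G]}=H_\theta^V[G]$. So if $q$ forces a statement about $H_\theta^{V[G]}$ with parameters named in $N$, the collapsed statement holds in $\bar N[g]$ for each $\bar N$-generic $g\subseteq P_N$ with $q_N\in g$.
\item If $U\in N$ is a tree, then $\pr[U_N]\subseteq\pr[U]$.
\item For each club $C$ of countable subsets of $H_\theta$ there is $f:[H_\theta]^{<\omega}\to H_\theta$ such that all countable sets closed under $f$ are in $C$ \cite[Thm.~8.28]{Jech}. We say that $f$ \emph{generates a subclub} of $C$.
\end{itemize}

\begin{definition}
Let $P$ be a poset, $\dot x$ a $P$-name for an element of $(2^\omega)^k$, and $X\subseteq(2^\omega)^k$. A condition $q\in P$ \emph{places $\dot x$ in $X$} if, for some $\theta$ with $P,\dot x\in H_\theta$, club many hulls $N$ of $H_\theta$ satisfy
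\[
\dot x_N[g]\in X\quad\text{for all $\bar N$-generic $g\subseteq P_N$ with $q_N\in g$.}
\]
\end{definition}

The next lemma is a form of the well known construction of trees from generically correct hulls; see \cite[\S2]{FMW} and \cite[Lemma~4.1]{Steel}.

\begin{lemma}\label{lem:tree}
Let $X\subseteq(2^\omega)^k$, and let $\dot X$ be a $P$-name for a subset of $(2^\omega)^k$. Assume that whenever $q\Vdash\dot x\in\dot X$, some extension of $q$ places $\dot x$ in $X$. Then there is a tree $U$ such that $\pr[U]\subseteq X$ and $P$ forces $\dot X\subseteq\pr[U]$.
\end{lemma}

\begin{proof}
It suffices to find, when $q$ places $\dot x$ in $X$, a tree $U$ with $\pr[U]\subseteq X$ and $q\Vdash\dot x\in\pr[U]$. One then takes the disjoint sum of these trees over all such pairs with $\dot x$ a nice name.

Let $f$ generate a subclub of a club witnessing that $q$ places $\dot x$ in $X$. List the finite subsets of $\omega$ as $\langle e_i:i<\omega\rangle$ with $e_i\subseteq i$. Given conditions $q_0,q_1,\dots$, put
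\[
a_{2i}=f(\{a_j:j\in e_i\}),\qquad a_{2i+1}=q_i.
\]
Thus $a_i$ depends only on the $q_j$ with $j<i$. Let $U$ be the tree on $2^k\times P$ consisting of the pairs $(s,\langle q_i:i<n\rangle)$, with $s$ of length $n$, such that $q\geq q_0\geq\dots\geq q_{n-1}$ and for all $i<n$:
\begin{itemize}
\item $q_i$ forces $\dot x\restriction(i+1)=s\restriction(i+1)$;
\item if $a_i$ is a dense subset of $P$, then $q_i\in a_i$.
\end{itemize}
Let $(x,\langle q_i:i<\omega\rangle)$ be a branch in $V$. The set $N=\{a_i:i<\omega\}$ is closed under $f$, so it is in the club. The conditions $(q_i)_N$ generate an $\bar N$-generic filter $g$ with $q_N\in g$ and $\dot x_N[g]=x$. Hence $x\in X$. Conversely, if $G$ is generic and $q\in G$, we can choose the $q_i$ recursively in $G$. This shows that $\dot x[G]\in\pr[U]$.
\end{proof}

We now isolate the principle which connects thin sets with generic absoluteness.

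\begin{definition}
The \emph{capturing principle} $\CAP$ is the following statement. For every $\theta$, every stationary set $S$ of hulls of $H_\theta$, and every $F:S\to\HC$, there is a poset $R$ such that, for all sufficiently large $\chi$, stationarily many hulls $M$ of $H_\chi$ satisfy
\begin{equation}\label{eq:cap}
M\cap H_\theta\in S\quad\text{and}\quad F(M\cap H_\theta)\in\bar M[h]\text{ for some $\bar M$-generic }h\subseteq R_M.
\end{equation}
\end{definition}

\begin{remark}\label{rem:cap}
Let $N=M\cap H_\theta$. Since $H_\theta$ is transitive, $a_M=a_N$ for all $a\in N$, and $(H_\theta)_M=\bar N$. Also, if $R$ works for $S$ and $F$, then so does $R\times\Coll(\omega,H_\theta)$, because there are generic filters over the countable model $\bar M[h]$.
\end{remark}

\begin{theorem}\label{thm:thin}
If $\CAP$ fails, then some poset adding no countable sequences of ordinals forces that $\CH$ holds and that there is an uncountable thin universally Baire set.
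\end{theorem}

\begin{proof}
Let $\theta,S,F$ be a counterexample to $\CAP$, and write $H=H_\theta^V$. Let $Q$ be the usual poset shooting a chain through $S$ (cf.\ \cite{FJ}). Its conditions are the continuous $\subseteq$-increasing sequences of elements of $S$ of countable successor length, ordered by end extension. For each $a\in H$, densely many conditions have $a$ in their last term.

The poset $Q$ adds no countable sequences of ordinals. Given a condition and countably many dense open sets, take a hull $M$ of a large $H_\chi$ which contains them and has $M\cap H\in S$. Below the condition build a strictly descending $\omega$-sequence in $Q\cap M$ meeting all dense sets in $M$. Its union is a chain of limit length whose terms exhaust $M\cap H$. Putting $M\cap H$ on top gives a lower bound.

Let $K\subseteq Q$ be generic and $W=V[K]$. Then $\HC^W=\HC^V$, and $H$ is uncountable in $W$. So $K$ gives a continuous chain $\langle N_\alpha:\alpha<\omega_1\rangle$ of elements of $S$ with union $H$. In particular $W\models\CH$. In $W$ choose for each $\alpha<\omega_1$ a code $z_\alpha$ for the sequence
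\[
\langle F(N_\beta):\beta\leq\alpha\rangle,
\]
and let $Z=\{z_\alpha:\alpha<\omega_1\}$. The $z_\alpha$ are distinct, so $Z$ is uncountable.

\smallskip
\noindent\emph{Claim. In $W$, let $P$ be a poset and suppose $q\Vdash_P\dot z\in2^\omega\setminus\check Z$. Then $q$ places $\dot z$ in $2^\omega\setminus Z$.}
\smallskip

Let $\dot P\in V$ be a $Q$-name for a poset with $\dot P[K]=P$, and let $R=Q*\dot P$. In $V$, the poset $R$ does not witness $\CAP$ for $S$ and $F$. So for arbitrarily large $\chi$ there is in $V$ a club $C$ of hulls of $H_\chi^V$ for which \eqref{eq:cap} fails. Fix such $\chi$ and $C$ with $H,R\in H_\chi^V$ and $P,\dot z\in H_\chi^W=H_\chi^V[K]$. Let $f\in V$ generate a subclub of $C$.

In $W$, let $M'$ be any countable elementary submodel of $(H_\chi^W,\in,H_\chi^V,f)$ containing $H$, $Q$, $K$, $\dot P$, $R$, $q$, $\dot z$ and $\langle z_\alpha:\alpha<\omega_1\rangle$. These submodels form a club. Let $g\subseteq P_{M'}$ be $\bar M'$-generic with $q_{M'}\in g$, and put $z=\dot z_{M'}[g]$. We must show that $z\notin Z$.

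Let $M=M'\cap H_\chi^V$ and $\delta=M'\cap\omega_1$. The set $M$ belongs to $V$, is countable there, and is closed under $f$. So $M\in C$. By elementarity and the continuity of the chain, $M\cap H=N_\delta\in S$. The collapse of $M'$ extends that of $M$. By elementarity again, $K_{M'}$ is $\bar M$-generic for $Q_M$ and $\bar M'=\bar M[K_{M'}]$. Therefore $\bar M'[g]=\bar M[h]$, where $h=K_{M'}*g$ is $\bar M$-generic for $R_M$. Being hereditarily countable, $h$ is in $V$. Since \eqref{eq:cap} fails for $M$, we conclude that
\[
F(N_\delta)\notin\bar M'[g].
\]
If $\alpha\geq\delta$, any transitive model of $\ZFC^-$ containing $z_\alpha$ contains $F(N_\delta)$. Hence $z\neq z_\alpha$. If $\alpha<\delta$, then $z_\alpha\in M'$ and $q\Vdash\dot z\neq\check z_\alpha$, so again $z\neq z_\alpha$. The Claim is proved.

\smallskip
Now let $P\in W$ be any poset. By the Claim and Lemma~\ref{lem:tree}, there is in $W$ a tree $U'$ such that $\pr[U']\cap Z=\emptyset$ and $P$ forces $2^\omega\setminus\check Z\subseteq\pr[U']$. Let $U$ be the disjoint sum of trees for the singletons $\{z_\alpha\}$, so that $\pr[U]=Z$ in every extension of $W$. Then $(U,U')$ is a $P$-representation of $Z$. So $Z$ is universally Baire in $W$, and it is thin by Fact~\ref{fact:thin}.
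\end{proof}

Following Asper\'o and Schindler \cite{AS}, we say that $\UB$ is \emph{productive} if for every universally Baire $A\subseteq(2^\omega)^{k+1}$ the set $\ER A$ is universally Baire, and $(\ER A)^G=\ER(A^G)$ in every generic extension.

\begin{theorem}\label{thm:productive}
$\CAP$ implies that $\UB$ is productive.
\end{theorem}

\begin{proof}
Fix a universally Baire $A\subseteq(2^\omega)^{k+1}$ and a poset $P$. Let $X$ be the complement of $\ER A$, and let $\dot X$ be a $P$-name for the complement of $\ER(A^{\dot G})$. Suppose $q\Vdash\dot x\in\dot X$. We show that $q$ places $\dot x$ in $X$.

Assume not, and fix $\theta$ with $P,\dot x\in H_\theta$. Then there is a stationary set $S$ of hulls $N$ of $H_\theta$ for which we can choose a pair $F(N)=(g,y)$ such that
\[
g\subseteq P_N\text{ is $\bar N$-generic},\qquad q_N\in g,\qquad(\dot x_N[g],y)\in A.
\]
Let $R$ be given by $\CAP$ for $S$ and $F$, and let $(U,U')$ be an $R$-representation of $A$. Then $R$ forces the following statement:
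\begin{itemize}
\item[$(*)$] if $G\subseteq P$ is a filter generic over $H_\theta^V$ and $q\in G$, then $(\dot x[G],y)\in\pr[U']$ for every real $y$.
\end{itemize}
Indeed, such a $G$ is $V$-generic. In $V[G]$ we have $\pr[U]\subseteq A^G$ by Fact~\ref{fact:UB}(1). As $q\in G$, it follows that $\dot x[G]\notin\ER\pr[U]$ in $V[G]$. This says that a certain tree is well-founded, so it remains true in the extension by $R$. There $\pr[U']$ is the complement of $\pr[U]$, and $(*)$ follows.

Take $\chi$ large and a hull $M$ of $H_\chi$ which contains $H_\theta,P,q,\dot x,R,U'$ and satisfies \eqref{eq:cap}. Let $N=M\cap H_\theta$, and let $h$ be $\bar M$-generic with $F(N)=(g,y)\in\bar M[h]$. The collapsed form of $(*)$ holds in $\bar M[h]$, and by Remark~\ref{rem:cap} it applies to $g$ and $y$. Hence
\[
(\dot x_N[g],y)\in\pr[U'_M]\subseteq\pr[U'].
\]
But $\pr[U']$ is disjoint from $A$. This contradicts the choice of $F(N)$.

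Lemma~\ref{lem:tree} now gives a tree $U_1$ such that $\pr[U_1]\subseteq X$ and $P$ forces $\dot X\subseteq\pr[U_1]$. Take the first tree of a $P$-representation of $A$, say on $2^{k+1}\times\Lambda$, and read it as a tree $U_0$ on $2^k\times(2\times\Lambda)$. Then $\pr[U_0]$ is $\ER A$ in $V$, and is $\ER(A^G)$ in any extension $V[G]$ by $P$. So $(U_0,U_1)$ is a $P$-representation of $\ER A$, and $(\ER A)^G=\ER(A^G)$.
\end{proof}

It is well known that productivity gives generic absoluteness. We record this for infinitary formulae, which we need later. All our infinitary formulae have finitely many free variables and are built with $\neg$, $\bigvee$ and $\exists$.

\begin{lemma}\label{lem:absolute}
Assume $\UB$ is productive, and let $\phi$ be an $\mathcal L_{\omega_1\omega}$-formula for $\tau_{\UB}$. Then $X_\phi\in\UB$, and $\phi$ is absolute between $\HC^V$ and $\HC^{V[G]}$ for every generic $G$.
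\end{lemma}

\begin{proof}
We check by induction that $X_\phi\in\UB$ and $(X_\phi)^G=X_\phi^{V[G]}$. For atomic $\phi$ this follows from Lemma~\ref{lem:normal} and productivity. Negations and disjunctions correspond to complements in $\WFE^n$ and to countable unions, so Fact~\ref{fact:UB}(3) applies. Existential quantifiers correspond to $\ER$, so productivity applies. Absoluteness follows from $(X_\phi)^G\cap V=X_\phi$.
\end{proof}

\section{Model companionship for set theory in all generic extensions}\label{sec:main}

In each item of the next theorem, $\UB$ and $\tau_{\UB}$ are computed in the extension $V[G]$.

\begin{theorem}\label{thm:main}
The following are equivalent:
\begin{enumerate}
\item In every generic extension $V[G]$, the $\tau_{\UB}$-theory of the universe has a model companion.
\item In every generic extension $V[G]$, the $\tau_{\UB}$-theory of $\HC$ is the model companion of the $\tau_{\UB}$-theory of the universe.
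\item In every generic extension $V[G]$, $\UB$ is closed under projections.
\item In every generic extension $V[G]$, $\UB$ is productive.
\item $\HC^{V[G]}\prec\HC^{V[G][G']}$ for $\tau_{\UB}$, whenever $V[G]\subseteq V[G][G']$ are generic extensions.
\item In every generic extension $V[G]$, a $\Pi_2$-sentence of $\tau_{\UB}$ which some poset forces to hold in $\HC$ is forced to hold there by all posets.
\item In every generic extension $V[G]$, each uncountable universally Baire set of reals has a nonempty perfect subset.
\end{enumerate}
\end{theorem}

\begin{proof}
(4)$\Rightarrow$(3) and (2)$\Rightarrow$(1) are trivial, and (3)$\Rightarrow$(2) follows from Theorem~\ref{thm:criterion}.

(1)$\Rightarrow$(7). If some $V[G]$ has an uncountable thin universally Baire set, then by Theorem~\ref{thm:switch}(2) $\MC$ fails in a generic extension of $V[G]$.

(7)$\Rightarrow$(4). By Theorem~\ref{thm:thin}, applied in $V[G]$, $\CAP$ holds in each $V[G]$. So $\UB$ is productive there by Theorem~\ref{thm:productive}.

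(4)$\Rightarrow$(5) follows from Lemma~\ref{lem:absolute}, applied in $V[G]$, and (5)$\Rightarrow$(6) is trivial.

(6)$\Rightarrow$(7). Suppose $Z$ is an uncountable thin universally Baire set in $V[G]$. The $\Pi_2$-sentence $\forall x\,\exists z\,(Z(z)\wedge z\notin x)$ holds in $\HC^{V[G]}$, so the trivial poset forces it. If $G'$ is generic for $\Coll(\omega,Z)$, then $Z^{G'}=Z$ is an element of $\HC^{V[G][G']}$. So the sentence fails there.
\end{proof}

A single Woodin cardinal gives the perfect set property for universally Baire sets (see \cite[\S1]{SW}), and Woodin cardinals survive small forcing. So class many Woodin cardinals give (7), and the main result of \cite{VV} follows from Theorems~\ref{thm:main} and~\ref{thm:pi2}. The same arguments give information about an arbitrary model of $\ZFC$.

\begin{corollary}\label{cor:forcible}
\emph{}
\begin{enumerate}
\item There is a generic extension with no new countable sequences of ordinals in which $\Th(\HC)$ is the model companion of the theory of the universe.
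\item If $\MC$ holds in all generic extensions preserving $\omega_1$, then $\UB$ is productive, and $\HC^V\prec\HC^{V[G]}$ for every generic extension $V[G]$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\CAP$ holds, then $\UB$ is productive. So (1) holds with $V$ itself by Theorem~\ref{thm:criterion}, and the conclusion of (2) holds by Lemma~\ref{lem:absolute}. If $\CAP$ fails, let $W$ be the extension given by Theorem~\ref{thm:thin}. By Theorems~\ref{thm:switch} and~\ref{thm:criterion}, $W$ witnesses (1), and a Cohen extension of $W$ refutes the hypothesis of (2).
\end{proof}

\subsection{The strength of forcing invariant model companionship}

\begin{theorem}\label{thm:woodin}
If the conditions of Theorem~\ref{thm:main} hold, then there is an inner model with a Woodin cardinal.
\end{theorem}

We assume these conditions until the end of the proof. Then $\CAP$ holds, by Theorem~\ref{thm:thin}. We shall collapse a singular cardinal and find an uncountable well-ordered set of reals definable from the core model, a strategy familiar from the work of Woodin, Hauser and Steel on generic absoluteness (cf.\ \cite{Hau}). The core model need not be projective, so we first have to extend Theorem~\ref{thm:productive} to $L_{\omega_1}(\RR)$.

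If $V[G]\subseteq V[G']$ are generic extensions of $V$, the second is a generic extension of the first. So Lemma~\ref{lem:absolute}, applied in $V[G]$, gives:
\begin{itemize}
\item[$(\dagger)$] each infinitary $\in$-formula which belongs to $\HC^{V[G]}$ is absolute between $\HC^{V[G]}$ and $\HC^{V[G']}$.
\end{itemize}

Let $\phi(\vec x)$ be an $\in$-formula of $\mathcal L_{\infty\omega}$ and $P$ a poset. Call a hull $N$ \emph{correct for $(\phi,P)$} if, for all $\bar N$-generic $g\subseteq P_N$ and all $\vec a\in\HC^{\bar N[g]}$,
\[
\HC^{\bar N[g]}\models\phi_N(\vec a)\iff\HC\models\phi_N(\vec a).
\]

\begin{lemma}\label{lem:correct}
If $P$ forces that $\phi$ is hereditarily countable, then for all sufficiently large $\theta$ club many hulls of $H_\theta$ are correct for $(\phi,P)$.
\end{lemma}

\begin{proof}
We use induction on $\phi$, for all $P$ simultaneously. Atomic formulae and negations are immediate. If $\phi=\bigvee\Phi$, then $\phi_N=\bigvee\{\psi_N:\psi\in\Phi\cap N\}$. So we take $\theta$ large enough for all $\psi\in\Phi$, and form the diagonal intersection of the corresponding clubs.

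Let $\phi=\exists y\,\psi(\vec x,y)$, and let $\theta$ be large enough for $(\psi,P)$. If $N$ is correct for $(\psi,P)$, the implication from left to right holds for $\phi$. Suppose the converse fails on a stationary set $S$ of hulls of $H_\theta$. For $N\in S$ let $F(N)$ be a code for a triple $(g,\vec a,b)$ such that $g\subseteq P_N$ is $\bar N$-generic, $\vec a\in\HC^{\bar N[g]}$, and
\[
\HC^{\bar N[g]}\models\neg\phi_N(\vec a),\qquad\HC\models\psi_N(\vec a,b).
\]
Let $R$ be given by $\CAP$. By Remark~\ref{rem:cap} we may assume that $R$ makes $H_\theta$ countable, so the inductive hypothesis applies to $(\psi,R)$. For large $\chi$ there is therefore a hull $M$ of $H_\chi$ which is correct for $(\psi,R)$ and satisfies \eqref{eq:cap}, say with the filter $h$.

Let $N=M\cap H_\theta$. The triple $(g,\vec a,b)$ coded by $F(N)$ lies in $\HC^{\bar M[h]}$, and $\psi_M=\psi_N$. By correctness $\HC^{\bar M[h]}$ satisfies $\psi_N(\vec a,b)$, and hence $\phi_N(\vec a)$.

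By $(\dagger)$, $R$ forces that for every filter $G\subseteq P$ generic over $H_\theta^V$, the formula $\phi$ is absolute between the $\HC$ of $H_\theta^V[G]$ and the $\HC$ of the extension by $R$. The collapsed form of this statement holds in $\bar M[h]$ and applies to $g$. It yields $\HC^{\bar N[g]}\models\phi_N(\vec a)$, a contradiction.
\end{proof}

We start the hierarchy of $L(\RR)$ with $L_0(\RR)=V_{\omega+1}$, and allow this set as a parameter in $\Sigma_1$-definitions.

\begin{lemma}\label{lem:LR}
Every $X\subseteq2^\omega$ which is $\Sigma_1$-definable over $L_{\omega_1}(\RR)$ is universally Baire.
\end{lemma}

\begin{proof}
We first translate statements about $L_\alpha(\RR)$ into infinitary statements about $\HC$, by the usual ramified language. An \emph{$\alpha$-term} is a variable, or a triple $(\beta,\sigma,\vec t\,)$ where $\beta<\alpha$, $\sigma(u,\vec w)$ is a first order $\in$-formula, and $\vec t$ is a tuple of $\beta$-terms. Variables take values in $V_{\omega+1}$, and $(\beta,\sigma,\vec t\,)$ denotes $\{u\in L_\beta(\RR):L_\beta(\RR)\models\sigma(u,\vec t\,)\}$. The values of $\alpha$-terms are exactly the elements of $L_\alpha(\RR)$.

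For first order $\sigma$ and $\alpha$-terms $\vec t$ we define a formula $[\sigma(\vec t\,)]_\alpha$ of $\mathcal L_{\infty\omega}$ which holds in $\HC$ exactly when $L_\alpha(\RR)\models\sigma(\vec t\,)$. The recursion is on $\alpha$, and for fixed $\alpha$ on $\sigma$.
\begin{itemize}
\item The translation commutes with Boolean connectives.
\item $[\exists u\,\sigma(u,\vec t\,)]_\alpha$ is the disjunction of the formulae $\exists\vec v\,(\vec v\in V_{\omega+1}\wedge[\sigma(s,\vec t\,)]_\alpha)$, where $s$ ranges over the $\alpha$-terms whose variables $\vec v$ do not occur in $\vec t$.
\item An atomic formula in two variables is its own translation. Otherwise let $\beta<\alpha$ be the largest ordinal heading one of its terms $t_1,t_2$. Each $t_i$ denotes a subset of $L_\beta(\RR)$, defined there by a formula $\sigma_i(u)$ with $\beta$-terms as parameters; if $t_i$ is itself a $\beta$-term, use $u\in t_i$. Translate $t_1=t_2$ and $t_1\in t_2$ respectively by
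\[
[\forall u\,(\sigma_1(u)\leftrightarrow\sigma_2(u))]_\beta,\qquad[\exists w\,(\sigma_2(w)\wedge\forall u\,(u\in w\leftrightarrow\sigma_1(u)))]_\beta.
\]
\end{itemize}

There is a first order $\sigma$ such that $x\in X$ if and only if $L_\alpha(\RR)\models\sigma(x)$ for some $\alpha<\omega_1$. Let $\phi^\alpha=[\sigma(v)]_\alpha$. The map $\alpha\mapsto\phi^\alpha$ is absolute for transitive models of $\ZFC^-$. So $\phi^\alpha$ is hereditarily countable whenever $\alpha$ is countable, and $(\phi^\alpha)_N=\phi^{\alpha_N}$ for any hull $N$ containing $\alpha$. Now $X=\ER D$, where
\[
D=\{(x,r): r\text{ is a code for an ordinal }\alpha\text{ and }\HC\models\phi^\alpha(x)\}.
\]
As $\UB$ is closed under projections, it suffices to show that $D\in\UB$.

Fix $P$, and let $\dot D$ name the set with the same definition in the extension. Given a name $(\dot x,\dot r)$ for a pair of reals, densely many $q$ decide whether $(\dot x,\dot r)\in\dot D$ and fall under one of two cases.

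In the first case $q$ forces that $\dot r$ is not a code for an ordinal. Then $q$ places $(\dot x,\dot r)$ in the complement of $D$, by the absoluteness of $\WFE$ and $\Cod$.

In the second case $q$ forces that $\dot r$ is a code for $\check\alpha$, for some $\alpha$. Then the poset $P\restriction q$ of conditions below $q$ forces that $\phi^\alpha$ is hereditarily countable. By Lemma~\ref{lem:correct}, club many hulls $N$ of a large $H_\theta$ are correct for $(\phi^\alpha,P\restriction q)$. For such $N$ and any $\bar N$-generic $g$ containing $q_N$, the real $\dot r_N[g]$ is a code for $\alpha_N$, and
\[
(\dot x_N[g],\dot r_N[g])\in D\iff\HC^{\bar N[g]}\models\phi^{\alpha_N}(\dot x_N[g])\iff q\Vdash(\dot x,\dot r)\in\dot D.
\]
So $q$ places $(\dot x,\dot r)$ in $D$ or in its complement, in agreement with what it forces.

Thus Lemma~\ref{lem:tree} applies both to $D$ and to its complement. The two resulting trees form a $P$-representation of $D$.
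\end{proof}

We use the following part of the theorem of Jensen and Steel \cite[Thm.~1.1]{JS}. If there is no proper class inner model with a Woodin cardinal, then the core model $K$ is a definable proper class premouse satisfying $\ZFC$, and:
\begin{itemize}
\item $K^{V[G]}=K$ for every generic $G$;
\item its initial segment $K|\omega_1$ is $\Sigma_1$-definable over $J_{\omega_1}(\RR)=L_{\omega_1}(\RR)$;
\item $(\lambda^+)^K=\lambda^+$ for every singular cardinal $\lambda$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:woodin}]
Suppose $V$ has no inner model with a Woodin cardinal. We first check that no generic extension has one. Otherwise, in that extension some $\delta$ is Woodin in $L[Y]$ for a $Y\subseteq\delta$; take $Y$ to code the $V_\delta$ of the inner model. Forcing further, we may assume that $\delta$ is countable. For countable $\delta$, all subsets of $\delta$ in $L[Y]$ lie in $L_{\omega_1}[Y]$. So the existence of such a countable $\delta$ and such a $Y$ is expressed by a first order sentence about $\HC$. By Theorem~\ref{thm:main}(5) this sentence holds in $V$, contrary to our assumption.

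Let $\lambda=\aleph_\omega$, let $G$ be generic for $\Coll(\omega,\lambda)$, and work in $V[G]$. The conditions of Theorem~\ref{thm:main} still hold, and $\omega_1=(\lambda^+)^K$. The codes for elements of $K|\omega_1$, and those for elements of its extender predicate, form sets which are $\Sigma_1$-definable over $L_{\omega_1}(\RR)$. By Lemma~\ref{lem:LR} these sets are universally Baire. Hence the structure $K|\omega_1$, and with it its canonical well-ordering, is definable in the $\tau_{\UB}$-structure $\HC$.

Fix a bijection $b:\omega\to\lambda$. Let $Z$ consist of the characteristic functions of the sets $b^{-1}[Y]$, for $Y\subseteq\lambda$ in $K|\omega_1$. Since $\omega_1=(\lambda^+)^K$, all subsets of $\lambda$ in $K$ belong to $K|\omega_1$, and $Z$ is uncountable. Both $Z$ and the well-ordering it inherits from $K$ are $\tau_{\UB}$-definable in $\HC$ from $b$. So both are continuous preimages of sets of the form $X_\phi$, and they are universally Baire by Lemma~\ref{lem:absolute}. By Fact~\ref{fact:thin}, $Z$ is thin. This contradicts Theorem~\ref{thm:main}(7).
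\end{proof}

The consistency strength of the conditions in Theorem~\ref{thm:main} therefore lies between one Woodin cardinal and class many. We have not determined it exactly, and we leave open whether these conditions give an inner model with class many Woodin cardinals.

\end{document}
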